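\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[teo]{Remarks}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}\newcommand{\Aff}{\mathbb A}
\newcommand{\M}{\mathcal M}\newcommand{\E}{\mathcal E}\newcommand{\Lb}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}

\title{Deformations of cones of primitive vectors over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
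\maketitle

\begin{abstract}
Jansou proved that the equivariant deformations of a complex cone of primitive vectors are parametrized by a point or by an affine line. We determine this moduli space over $\Z$, for every split reductive group and every dominant weight, with no prime excluded. Besides affine lines, we find the stack of quadratic algebras, a component coming from Frobenius in every positive characteristic, and non-reduced points in characteristics $2$ and $3$.

We also give equations over $\Z[1/2]$ for the moduli scheme attached to any multicone over a flag variety whose weight monoid is saturated.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected reductive group and $\Gamma$ a finitely generated monoid of dominant weights. In characteristic zero, Alexeev and Brion \cite{AB} constructed a moduli scheme for the multiplicity-free affine $G$-varieties with weight monoid $\Gamma$. These varieties are the equivariant deformations of a single horospherical one. For $\Gamma=\N\lambda$ that variety is a cone of primitive vectors, and Jansou \cite{Ja} showed that the scheme is a reduced point, apart from an explicit list of weights for which it is an affine line.

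This result has since been extended to larger monoids, always in characteristic zero. If $\Gamma$ consists of all dominant weights in a lattice, the scheme is an affine space: this is due to Bravi and Cupit-Foutou \cite{BC} for free monoids, and to Avdeev and Cupit-Foutou \cite{AC1} in general. For normal monoids the reduced irreducible components are affine spaces \cite{BV,AC2}.

Here we remove the hypothesis on the characteristic. Theorem \ref{main} solves Jansou's problem over $\Z$, and hence over every ring. His affine lines survive, but neither his list nor the shape of his answer does. For instance, the cone over the rational normal curve of degree $2p^j$ has an equivariant smoothing that exists only in characteristic $p$.

We then pass to arbitrary rank. Theorem \ref{multi} extends the theorem of \cite{BC,AC1} to $\Z[1/2]$: the affine space acquires two kinds of torsion coordinates, both visible in rank one. In higher rank we do not treat the prime $2$.

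Some related results are known in positive characteristic. Knop \cite{Kn} classified the spherical homogeneous spaces of rank one with reduced stabilizer; the new smoothings above have non-reduced stabilizers. Bao and Song \cite{BS} constructed integral models of symmetric spaces with good filtrations. Liedtke, Martin and Matsumoto \cite{LMM} computed the miniversal deformations of linearly reductive quotient singularities of dimension three, and their ring for $\Aff^3/\mu_3$ is the completion of the one in our case (Z6).

The theorems in characteristic zero are an input to our proofs. Our description of the tangent space follows that of \cite{AB,Ja}, and Lemma \ref{support} is a characteristic-free form of an argument on supports in \cite{BC}. The computations of \S2.2 are in the spirit of Altmann's work on toric singularities \cite{Al}.

\section{A class of moduli spaces over $\Z$}

\subsection{Notation and main result}

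Our reference for representations is \cite{Jz}, and simple roots are numbered as in Bourbaki. Let $G$ be a split reductive group over $\Z$, with maximal torus $T$ and simple roots $S$. Let $B=TU$ be the Borel subgroup of the \emph{negative} roots. Fix a Chevalley basis $(e_\beta,f_\beta)_{\beta>0}$, and let $u_\beta(y)$ be the root subgroup with tangent vector $f_\beta$. Write $\nabla(\mu)=H^0(G/B,\Lb(\mu))$. The \emph{height} of a weight $\mu$ is $\sum_{\beta>0}\pa\mu\beta$.

A monoid $\Gamma$ of dominant weights is \emph{saturated} if it contains all dominant weights of the lattice $\Xi=\Z\Gamma$. (This is called $G$-saturated in \cite{AC1}.) Fix such a monoid. Coroots are viewed as elements of the dual lattice $\Xi^*$. Let $S^p$ be the set of simple roots orthogonal to $\Xi$, let $P\supset B$ be the corresponding parabolic subgroup, and put
$$X=G/P,\qquad A_\Gamma=\bigoplus_{\mu\in\Gamma}\nabla(\mu).$$

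A \emph{deformation} of $A_\Gamma$ over a ring $R$ is a commutative $G_R$-algebra $A$, with an exhaustive $G_R$-stable algebra filtration $(F_nA)_{n\ge0}$ and an isomorphism of graded $G_R$-algebras $\gr A\simeq R\otimes A_\Gamma$. Here $A_\Gamma$ is graded by height. Deformations over $R$ form a groupoid $\M_\Gamma(R)$. Over $\Q$, this is the Alexeev--Brion scheme. Over an algebraically closed field, the deformations are the $G$-algebras with a good filtration whose algebra of highest weight vectors is identified with the monoid algebra of $\Gamma$ \cite{Gr}.

For $\Gamma=\N\lambda$ we write $\M_\lambda$. Then $\Spec A_\Gamma$ is the cone of primitive vectors in the Weyl module $\nabla(\lambda)^*$, and over $\mathbb C$ the space $\M_\lambda$ is the invariant Hilbert scheme of \cite{Ja}.

We call $(A_1,2\omega)$, $(B_n,\omega_1)$ with $n\ge2$, and $(G_2,\omega_1)$ the \emph{quadric pairs}. For them $X$ is a quadric of odd dimension. For $n\geq1$, let $\ell(n)$ be the greatest common divisor of the $\binom ni$, $0<i<n$. Thus $\ell(1)=0$, $\ell(p^j)=p$ for $p$ prime and $j\ge1$, and $\ell(n)=1$ otherwise.

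\begin{teo}\label{main}
Let $G$ be semisimple and simply connected, and let $\lambda$ be a dominant weight which is nonzero on every simple factor. Then $\M_\lambda=\Spec\Z$, except in the following cases, listed up to diagram automorphisms.
\begin{enumerate}[\rm(Z1)]
\item $\M_\lambda=\Aff^1_\Z$ for $(A_n,\omega_1+\omega_n)$ and $(B_n,2\omega_1)$ with $n\ge2$; for $(C_n,\omega_2)$, $(D_n,\omega_1)$ and $(D_n,2\omega_1)$ with $n\ge3$; and for $(B_3,\omega_3)$, $(B_3,2\omega_3)$, $(F_4,\omega_4)$, $(G_2,2\omega_1)$, $(A_1\times A_1,(\omega,\omega))$.
\item For the quadric pairs, $\M_\lambda$ is the stack $[\Aff^2_\Z/\mathbb G_a]$ of polynomials $x^2+ax+b$ modulo translations of $x$.
\item For $(A_1,4\omega)$, $\ \M_\lambda=\Spec\Z[t,s]/(2s,\,st)$.
\item For $(A_1\times A_1,(2\omega,2\omega))$, $\ \M_\lambda=\Spec\Z[t,\eps]/(2\eps,\,\eps t,\,\eps^2)$.
\item For $(A_1,2n\omega)$ with $n\ge3$, $\ \M_\lambda=\Spec\Z[s,\eps]/(\ell(n)s,\ 2\eps,\ \ell(n-1)\eps,\ \eps^2)$.
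\item For $(A_2,3\omega_1)$, $\ \M_\lambda=\Spec\Z[\eps]/(3\eps,\,\eps^2)$.
\item Let $G=SL_2\times G'$ and $\lambda=(2^j\omega,\lambda')$, where $j\ge1$ and $(G',\lambda')$ is a quadric pair. Outside case {\rm(Z4)}, $\ \M_\lambda=\Spec\Z[\eps]/(2\eps,\,\eps^2)$.
\end{enumerate}
\end{teo}

\begin{rems}
(1) Cases (Z1) to (Z4) make up Jansou's list. Over an algebraically closed field of characteristic $p$, the only further cones with a nontrivial deformation are those of $(A_1,2p^j\omega)$.

(2) The hypotheses on $G$ lose nothing. A central diagonalizable subgroup, or a semisimple normal subgroup, that acts trivially on $A_\Gamma$ acts trivially on every deformation, as one sees on weights. If $\lambda$ is nontrivial on the connected centre, this torus splits the filtration and $\M_\lambda=\Spec\Z$.

(3) Embedding a deformation in the Weyl module amounts to splitting $A_{\le1}\to R\otimes\nabla(\lambda)$ equivariantly, where $A_{\le1}$ is the step of the filtration given by $\lambda$. Outside characteristic zero such a splitting need not exist or be unique. This is why we work with $\M_\lambda$.
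\end{rems}

\subsection{The grading, and representability}

From now on the base ring $k$ is $\Z$ or $\Z[1/2]$. Let $R$ be graded by $\Xi$, with all nonzero degrees of positive height. A \emph{homogeneous deformation} over $R$ is a $\Xi$-graded $G_R$-algebra $A$, free over $R$, with $A/R_+A=R_0\otimes A_\Gamma$. It is filtered by the heights of the degrees of its generators.

Let $\sigma\in\Xi$ have positive height, and place a $k$-module $M$ in degree $\sigma$. Let $T^1_\sigma(M)$ be the module of classes of homogeneous deformations over the square-zero extension $k\oplus M$. Let $T^0_\sigma(M)$ be the module of equivariant derivations $A_\Gamma\to A_\Gamma\otimes M$ lowering degrees by $\sigma$.

\begin{prop}\label{rep}
Suppose that all $T^0_\sigma(M)$ vanish. Then $\M_\Gamma=\Spec D$ over $k$, where $D$ is graded by $\Xi$, $D_0=k$, and the other degrees have positive height. The universal family is homogeneous, and homogeneous deformations correspond to graded homomorphisms. In particular $Q=D_+/D_+^2$ satisfies $\Hom(Q_\sigma,M)=T^1_\sigma(M)$.
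\end{prop}

\begin{proof}
A $T$-equivariant splitting of the filtration identifies a deformation with $R\otimes A_\Gamma$. The product and the coaction then differ from those of $A_\Gamma$ by terms of lower height. Give a structure constant from $\nabla(\mu)\otimes\nabla(\mu')$, or from $\nabla(\mu)$, to $\nabla(\nu)$ the degree $\mu+\mu'-\nu$, or $\mu-\nu$.

Each value of the product or coaction involves finitely many constants. Indeed, only finitely many $\nu$ of lower height have the right central character, and the coefficients of the coaction lie in a truncation $O_\pi(k[G])$, which is free of finite rank \cite[II.A]{Jz}. So the axioms are homogeneous polynomial equations, and they define a graded affine scheme. The groupoid $\M_\Gamma(R)$ is the quotient of its set of $R$-points by the group of changes of splitting $1+\sum g_\sigma$.

The element $1+g_\sigma$ adds a term $dg_\sigma$ to the constants $y_\sigma$ of degree $\sigma$, and fixes all other constants of at most the same height. Here $d$ is the transpose of a map of free $k$-modules, and its kernel with coefficients in $M$ is $T^0_\sigma(M)$. By hypothesis that map is onto, hence split. So $d$ has a left inverse $r_\sigma$.

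By induction on the height, stabilizers are trivial and every orbit contains exactly one point with $r_\sigma(y_\sigma)=0$ for all $\sigma$. The process converges because only finitely many heights affect a given $F_n$. These homogeneous equations define $\Spec D$.
\end{proof}

Homogeneous lifts of generators of $Q$ generate $D$. Also, a natural injection $T^1_\sigma(M)\subset M$ shows that $Q_\sigma$ is cyclic.

\subsection{First-order deformations and cocycles}

The scheme $\Spec A_\Gamma$ contains as an open subset the torus bundle
$$E=\Spec_X\bigoplus_{\mu\in\Xi}\Lb(\mu),$$
and $\mathcal O(E)=A_\Gamma$ by saturation. Let $\E$ be the tangent space of $E$ at its base point. It is a $P$-module, and we use the same letter for the associated bundle on $X$. Its zero weight space is $\Xi^*$. Its other weight spaces are spanned by the $e_\beta$, for the positive roots $\beta$ with $\supp\beta\not\subset S^p$. The group $U$ acts as in the adjoint representation; in particular
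\begin{equation}\label{fe}
f_\beta e_\beta=-\beta^\vee\in\Xi^*.
\end{equation}

A \emph{cocycle of weight $\sigma$} is a polynomial map $c:U\to\E\otimes M$ such that $c(uu')=c(u)+u\,c(u')$, and whose component in $\E_\chi\otimes M$ is homogeneous of weight $\sigma-\chi$. Thus the coefficient of $y^n$ in $c(u_\alpha(y))$ lies in $\E_{\sigma-n\alpha}\otimes M$. Let $H_\sigma(M)$ be the module of these cocycles, modulo the coboundaries $u\mapsto um-m$ with $m\in\E_\sigma\otimes M$.

For $\mu\in\Gamma$, let $v_\mu\in V_\mu=\nabla(\mu)^*$ be evaluation at the base point; it is a lowest weight vector. The differential of $E\to V_\mu$ is a $U$-equivariant map $x\mapsto xv_\mu$. The vectors $v_\mu$ and $e_\beta v_\mu$, for $\pa\mu\beta>0$, are part of a basis of $V_\mu$, because $\Lb(\mu)$ is very ample on the flag variety $G/P_\mu$ of $\mu$ over every field. Their span $\mathcal T_\mu$ is the tangent space of the cone at $v_\mu$, and is stable under $P_\mu$.

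\begin{prop}\label{coc}
{\rm(a)} We have $T^0_\sigma(M)=(\E_\sigma\otimes M)^U$ and $T^1_\sigma(M)\subset H_\sigma(M)$.

{\rm(b)} The inclusion is an equality if $\Hom_G(\nabla(\mu),H^1(X,\Lb(\mu-\sigma)\otimes M))=0$ for all nonzero $\mu\in\Gamma$.

{\rm(c)} Let $[c]\in T^1_\sigma(M)$, and let $\mu\in\Gamma$ be such that $\mu-\sigma$ is not dominant. Then there is $w\in V_\mu\otimes M$, of weight $\sigma-\mu$, with $c(u)v_\mu=uw-w$ for all $u$.
\end{prop}

\begin{proof}
The smooth scheme $E$ is homogeneous under $G\times\Spec k[\Xi]$, with stabilizer $P$. So its equivariant derivations and first-order deformations of degree $\sigma$ are classified by $H^0$ and $H^1$ of $P$ with coefficients in $\E\otimes M$ twisted by $-\sigma$. We may replace $P$ by $B$ \cite[II.4.7]{Jz}, and this gives $(\E_\sigma\otimes M)^U$ and $H_\sigma(M)$. Concretely, a homogeneous lift $x$ of the base point satisfies $ux=x+c(u)$.

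Since $\mathcal O(E)=A_\Gamma$, a deformation of $A_\Gamma$ is the ring of functions on its restriction to $E$. Conversely, a deformation of $E$ comes from one of $A_\Gamma$ exactly when all functions lift. The obstructions to lifting lie in the modules of (b). In (c), the part of degree $\mu$ of the deformed algebra is just $\nabla(\mu)$. Evaluating it at $x$ gives a vector $v_\mu+w$ with the required property.
\end{proof}

A \emph{position} for $\sigma$ is a pair $(\alpha,q)$ such that $\alpha\in S$, $q$ is $1$ or a prime power, and $\sigma-q\alpha$ is a weight of $\E$. The coefficient of $c$ at this position is that of $y^q$ in $c(u_\alpha(y))$.

\begin{lem}\label{lead}
A nonzero cocycle has a nonzero coefficient, killed by $\ell(q)$, at some position $(\alpha,q)$.
\end{lem}

\begin{proof}
A nonzero component of $c$ in a weight space of maximal height is a homogeneous additive function on $U$. By homogeneity it is nonzero on exactly one root subgroup $u_\beta$. Suppose that $\beta$ is not simple. Choose $\alpha\in S$ with $\beta-\alpha$ a root, and let $\delta=\beta-j\alpha$ be the end of the string. The commutator of $u_\alpha(y)$ and $u_\delta(y')$ contains the factor $u_\beta(\pm y^jy')$. So the function vanishes on $u_\beta$, a contradiction. Finally, $my^q$ is additive exactly when $\ell(q)m=0$.
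\end{proof}

Put $S_+=\{\alpha\in S:\pa\sigma\alpha>0\}$. Call $\nu\in\Gamma$ \emph{regular} if $\pa\nu\alpha>0$ for all $\alpha\in S\setminus S^p$. For such $\nu$, let $S_\nu$ be the set of $\alpha\in S_+$ at which $\pa\nu\alpha/\pa\sigma\alpha$ is minimal.

\begin{lem}\label{support}
Every class in $T^1_\sigma(M)$ contains a cocycle whose component on $e_\beta$ vanishes unless $\supp\beta\subset S^p\cup S_\nu$.
\end{lem}

\begin{proof}
Take $\alpha\in S_\nu$ and put $\mu=\pa\sigma\alpha\nu-\pa\nu\alpha\sigma$. By saturation $\mu\in\Gamma$, and the simple roots orthogonal to $\mu$ are those of $S^p\cup S_\nu$. The weight $\mu-\sigma$ is not dominant, so Proposition \ref{coc}(c) gives a vector $w$.

The group $SL_2$ of $\alpha$ acts on $(V_\mu/\mathcal T_\mu)\otimes M$. The image of $w$ there is fixed by $u_\alpha$ and has positive weight, so it is zero. Hence $w=mv_\mu$ with $m\in\E_\sigma\otimes M$. After subtracting the coboundary of $m$, we have $c(u)v_\mu=0$ for all $u$.
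\end{proof}

\subsection{Computation of the tangent space}

\subsubsection{Multiples of a simple root}

Let $\sigma=n\alpha$. A cocycle depends only on the coordinate $y$ of $u_\alpha$:
$$c(y)=a\,y^{n-1}e_\alpha+y^nb,\qquad a\in M,\quad b\in\Xi^*\otimes M.$$
For $n=1$ we have $a=0$, and the coboundaries are the $b\in M\alpha^\vee$. For $n\geq2$ there are no coboundaries, and by \eqref{fe} the cocycle identity reads
\begin{equation}\label{sl2}
2b=-a\alpha^\vee\quad(n=2),\qquad\qquad \ell(n)b=0,\quad \ell(n-1)a=0,\quad a\alpha^\vee=0\quad(n\ge3).
\end{equation}
Suppose that $[c]\in T^1_\sigma(M)$. Let $\mu\in\Gamma$ and $j=\pa\mu\alpha$. Then
\begin{equation}\label{small}
\text{if $j<n$, or if $j=n\ge3$, then $b(\mu)=0$, and also $a=0$ when $j>0$.}
\end{equation}
Indeed, it suffices to show that $w=0$ in Proposition \ref{coc}(c). For $j<n$ its weight space is zero. For $j=n$ we have $w=m\,e_\alpha^{(n)}v_\mu$. The coefficient of $y$ in $u_\alpha(y)w-w$ is $\pm m\,e_\alpha^{(n-1)}v_\mu$, whereas $c$ has no linear term. So $m=0$.

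\subsubsection{Other weights}

In the following table, $\sigma$ has connected support $I$, and the $\omega_i$ are the fundamental weights of the root system of $I$.
\begin{equation}\label{table}
\begin{array}{l|l|l||l|l|l}
I&\sigma&I\setminus S^p&I&\sigma&I\setminus S^p\\\hline
A_n,\ n\ge2&\omega_1+\omega_n&\alpha_1,\alpha_n&B_n,\ n\ge2&2\omega_1&\alpha_1\\
B_n,\ n\ge2&\omega_1&\alpha_1,\alpha_n&B_3&2\omega_3&\alpha_3\\
C_n,\ n\ge3&\omega_2&\alpha_2\ \text{ or }\ \alpha_1,\alpha_2&D_n,\ n\ge3&2\omega_1&\alpha_1\\
F_4&\omega_4&\alpha_4&G_2&2\omega_1&\alpha_1\\
G_2&\alpha_1+\alpha_2&\alpha_1,\alpha_2&&&
\end{array}
\end{equation}

\begin{prop}\label{tangent}
Assume that $k=\Z[1/2]$ or that $\Gamma=\N\lambda$. Let $T^1_\sigma\ne0$, and suppose that $I=\supp\sigma$ has at least two elements. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\sigma$ is as in \eqref{table}, and $H_\sigma(M)$ embeds naturally in $M$.
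\item $(I,\sigma)$ is a quadric pair, $I\setminus S^p=\{\alpha_1\}$, and $H_\sigma(M)$ embeds in $M/2M$.
\item $I=\{\alpha,\gamma\}$ has type $A_2$, $\gamma\in S^p$, $\sigma=2\alpha+\gamma$, and $H_\sigma(M)=\{a\in M:a\alpha^\vee=0\}$.
\item $\sigma=\alpha+\alpha'$ is a sum of orthogonal simple roots, and $H_\sigma(M)=\{(a,a')\in M^2:a\alpha'^\vee=a'\alpha^\vee\}$.
\item $\sigma=q\alpha+\beta$ is not as in {\rm(d)}, the root $\beta$ is dominant on its support, $\alpha\in S$ is orthogonal to $\supp\beta$, and $H_\sigma(M)=\{a\in M:\ell(q)a=0,\ ae_\beta\text{ is fixed by }U\}$. This module is killed by $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemmas \ref{lead} and \ref{support} give a position $(\alpha,q)$ such that
\begin{equation}\label{pos}
\sigma=\beta+q\alpha,\qquad \supp\beta\subset S^p\cup S_+,\qquad\supp\beta\not\subset S^p .
\end{equation}

\emph{Suppose that $\sigma$ is a root.} If $\pa\sigma\alpha<0$, then $\pa\beta\alpha=-3$, so $I$ has type $G_2$ and $\sigma=\alpha_1+\alpha_2$. Otherwise $\sigma$ is dominant on $I$. It is then the highest root $\theta$ or the highest short root $\theta_s$ of $I$.

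A position with $q>1$ can occur only for $\theta$ in type $C_n$ ($n\geq 2$) and for $\theta_s$ in type $G_2$. There $q=2$ and $\sigma-2\alpha$ is orthogonal to $\sigma$. If $\Gamma=\N\lambda$, this is not a weight of $\E$. If $2$ is invertible, a coefficient killed by $\ell(2)$ is zero. So a cocycle is determined by its coefficients at the positions $(\alpha,1)$.

The coboundary of $me_\sigma$ has coefficient $\pm N_\alpha m$ there, where $f_\alpha e_\sigma=\pm N_\alpha e_{\sigma-\alpha}$. The simple roots $\alpha$ for which $\sigma-\alpha$ is a root, and the integers $N_\alpha$, are as follows.
$$\begin{array}{c|c|c|c|c|c|c|c}
\sigma&\theta,\ A_n&\theta,\text{ other}&\theta_s,\ B_n&\theta_s,\ C_n&\theta_s,\ F_4&\theta_s,\ G_2&\alpha_1+\alpha_2,\ G_2\\\hline
\alpha&\alpha_1,\alpha_n&\text{one root}&\alpha_1,\alpha_n&\alpha_2,\alpha_1&\alpha_4,\alpha_3&\alpha_1&\alpha_2,\alpha_1\\
N_\alpha&1,1&1&1,2&1,2&1,2&2&1,3
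\end{array}$$
By \eqref{pos}, every root of $I$ orthogonal to $\sigma$ lies in $S^p$, except possibly $\alpha_n$ in type $B_n$ and $\alpha_1$ in type $C_n$. Each listed $\alpha$ gives a position, except $\alpha_1$ in type $B_n$ when $\alpha_n\in S^p$. Whenever a position has $N_\alpha=1$, a unique coboundary removes its coefficient. This gives (a) and (b), and excludes $\theta$ outside type $A$.

\emph{Suppose that $\sigma$ is not a root.} There are no coboundaries, and $\pa\sigma\alpha>0$. So $I\subset S^p\cup S_+$. In other words, $\sigma$ is dominant on $I$, and $I\cap S^p$ consists of the roots of $I$ orthogonal to $\sigma$.

Let $I$ be connected. The dominant weights $\beta+q\alpha$ of an irreducible root system are listed in \cite[\S1.3.1 and \S3.2.2]{Ja}. In rank at least two, those with $q\ge2$ are orthogonal to $\beta$, which \eqref{pos} excludes. Those with $q=1$ that are not roots are the four in the right half of \eqref{table}, and the weight in (c). Each has a single position, which gives (a).

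In case (c), cocycles involve only the Levi subgroup of $I$. So we may assume that $X=\PP^2$, and then $\Lb(-\sigma)$ is the canonical bundle $\mathcal K$. Since $H^0(X,\E\otimes\mathcal K\otimes M)=0$, the module $H_\sigma(M)$ consists of the $G$-invariants in the kernel of
$$M=H^1(X,T_X\otimes\mathcal K\otimes M)\longrightarrow H^2(X,\mathcal K)\otimes\Xi^*\otimes M=\Xi^*\otimes M .$$
This map is the cup product with the Chern classes of the $\Lb(\mu)$, so it is $a\mapsto\pm a\alpha^\vee$. The group $G$ acts trivially on its source.

Let $I$ be disconnected, so that $\alpha$ is orthogonal to $I'=\supp\beta$. Then $c(u_\alpha(y))=ay^qe_\beta$ with $\ell(q)a=0$. Let $U'\subset U$ be the subgroup with roots supported in $I'$. For reasons of weight, $c|_{U'}$ vanishes unless $q=1$, in which case it is $e_\alpha$ times an additive function of weight $\beta$. By the proof of Lemma \ref{lead}, such a function vanishes unless $\beta$ is simple. The only remaining condition comes from the commutation of $u_\alpha$ with $U'$, and it gives (d) and (e). In (e), formula \eqref{fe} gives $a\beta^\vee=0$, and evaluation at $\sigma$ gives $2a=0$.
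\end{proof}

\subsection{Conclusion in the cases without torsion}

Let $k=\Z$, and let $(G,\lambda)$ be as in Theorem \ref{main}. Suppose that a root $\beta$ is a positive multiple of the restriction $\lambda'$ of $\lambda$ to a simple factor $G'$. If $(G',\lambda')$ is a quadric pair, then $ae_\beta$ is fixed by $U$ exactly when $2a=0$. Otherwise it is fixed only for $a=0$. This follows from the integers $N_\alpha$ above, and from \eqref{fe} in type $A_1$. Hence Proposition \ref{rep} applies outside case (Z2), which we set aside until \S2.1.

Let $G=SL_2$ and $\lambda=m\omega$. Apply \eqref{small} with $\mu=\lambda$, and note that for $m=1$ every cocycle of weight $\alpha$ is a coboundary. We find that $T^1_\sigma=0$ unless $m=2n\ge4$ and $\sigma=\lambda$. In that case $T^1_\sigma=H_\sigma$ by Proposition \ref{coc}(b). So \eqref{sl2} presents $Q$ by generators $a,b$ and relations
\begin{equation}\label{Qsl2}
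2(b+2a)=0\quad(n=2),\qquad\qquad\ell(n)b=2a=\ell(n-1)a=0\quad(n\ge3).
\end{equation}
Here we used that $\gcd(2n,\ell(n-1))=\gcd(2,\ell(n-1))$.

For all other $G$ we have $\dim X\ge2$. Then $H^1(X,\Lb(j\lambda))=0$ for all $j\in\Z$ over every field, by Kempf's theorem and Frobenius splitting \cite[\S1.2, \S2.2]{BK}. So $T^1_\sigma=H_\sigma$, and Proposition \ref{tangent} gives the following. The module $Q$ vanishes outside the cases listed in the theorem. In case (Z1) it is cyclic and concentrated in one degree. In cases (Z4), (Z6) and (Z7) it is concentrated in degree $\lambda$, and equals $\Z\oplus\Z/2$, $\Z/3$ and $\Z/2$ respectively.

If $Q=0$, then $D=\Z$. In case (Z1), $D$ is a quotient of $\Z[t]$, and $D\otimes\Q=\Q[t]$ by Jansou's theorem \cite[Th\'eor\`eme 1.1]{Ja}. Hence $D=\Z[t]$.

\section{The exceptional families}

We now settle cases (Z2) to (Z7), which completes the proof of Theorem \ref{main}.

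\subsection{Quadrics of odd dimension}

For a quadric pair, put $V=\nabla(\lambda)^*$. Then $A_\Gamma=\Z[V]/(\mathsf q)$ with $\mathsf q=x_0^2+\sum_{i>0}x_ix_{-i}$. Let $v_0$ be the basis vector dual to $x_0$.

First forget the action of $G$. Lifting the coordinates presents a deformation by an equation $\mathsf q+(\text{affine function})=0$, and a change of lifts is a translation. Translations remove the terms in $x_i$, $i\ne0$, in a unique way. There remain the equations $\mathsf q+ax_0+b=0$, with the translations along $v_0$ as isomorphisms. This is the groupoid in (Z2).

Modulo $2$, the vector $v_0$ spans the radical of the bilinear form of $\mathsf q$, so $G$ fixes it. Therefore
$$g*v=gv+\tfrac a2(gv_0-v_0)$$
is defined over $\Z[a,b]$. This action preserves the equation and is compatible with the isomorphisms above, as one checks after inverting $2$ in the universal case.

Any other admissible action differs from this one by translations $c(g)v_0$ preserving the equation. These satisfy $2c(g)=0$, so $G$ fixes them. Then $c:G_R\to\mathbb G_a$ is a homomorphism, and hence is trivial. This proves (Z2).

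\subsection{Quadratic relations}

In this subsection $X$ is $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$. The module $\nabla(\lambda)$ has a basis of monomials of distinct weights, and one of them, $m_0$, has weight zero.

Let $A$ be a deformation; only its $T$-action is used. A monomial $m\ne m_0$ has a unique lift $[m]\in A_{\le1}$ of the same weight. The lifts of $m_0$ of weight zero differ by constants; call them \emph{monic}. All these lifts are non-zero-divisors, and we compute with their quotients. If $z$ is monic, then $1,z,z^2$ are linearly independent. Comparing weights in $A_{\le1}$ gives two rules for monomials other than $m_0$:
\begin{enumerate}[(i)]
\item If $m_1m_2=m_3m_4$, and the weight of this product is not a weight of $\nabla(\lambda)$, then $[m_1][m_2]=[m_3][m_4]$.
\item If $m_1m_2=m_0m_3$, then $[m_1][m_2]/[m_3]$ is monic.
\end{enumerate}

We apply them to the universal family. In each case we find some constants in $D_\lambda=Q$. When these vanish, the lifts satisfy the same binomial relations as the monomials, so the deformation is trivial once $G$ is forgotten. Since $H^0(X,\E\otimes\Lb(-\lambda)\otimes M)=0$ in all our cases, forgetting $G$ is injective on $H_\lambda(M)$. \emph{So the constants generate $Q$.}

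\subsubsection{Cases (Z3) and (Z5)}

Let $\lambda=n\alpha$ with $n\ge2$. Over $R=\Z[s]/(\ell(n)s)$, let $B$ act on $R[z]$, with $z$ of weight $\lambda$ and $u_\alpha(y)z=z+sy^n$. By Kempf's theorem, $\Ind_B^GR[z]$ is a homogeneous deformation. Its cocycle has $a=0$ and $b=\pm s$. We thus have a surjection
\begin{equation}\label{frob}
D\longrightarrow\Z[s]/(\ell(n)s).
\end{equation}
For $n=p^j$, the fibre at $s=1$ is the complement in $\PP^1\times\PP^1$ of the graph of the $j$-th power of Frobenius.

Let $x_i$ be the lift of weight $i\alpha$, for $0<|i|\le n$. By (i), the ratios $\xi=x_{i+1}/x_i$ and $\eta=x_{-i-1}/x_{-i}$ do not depend on $i$, for $1\le i<n$. By (ii), $z=x_1/\xi$ and $z'=x_{-1}/\eta$ are monic. Put $w=\xi\eta$. For $1\le j<n$, the elements
$$zw^j=x_jx_{-j-1}/x_{-1},\qquad z'w^j=x_{-j}x_{j+1}/x_1$$
are monic too. Write $zw=z+\kappa$ and $z'=z+\kappa'$. Then $z\cdot z'w=(z+\kappa)(z+\kappa')$ and $z\cdot zw^2=(z+\kappa)^2$. Comparing constant terms gives
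$$\kappa\kappa'=0,\qquad\text{and}\qquad\kappa^2=0\ \text{ if }n\ge3.$$
If $\kappa=\kappa'=0$, then $x_i=z\xi^i$ for all $i$. So $\kappa,\kappa'$ generate $Q$.

Let $n=2$. By \eqref{Qsl2}, $Q=\Z t\oplus(\Z/2)s$ with $t=a$ and $s=b+2a$. Jansou's theorem gives $D/(s)=\Z[t]$, and \eqref{frob} gives $D/(t)=\Z[s]/(2s)$. Since $\Z[t]$ is a domain, one of $\kappa,\kappa'$ equals $s$. The other is $\pm t$ or $\pm t+s$, and the second option is impossible because $s^2\ne0$ in $D/(t)$. Thus $st=0$. The ring $\Z[t,s]/(2s,st)$ embeds in the product of the two quotients, which proves (Z3).

Let $n\ge3$. By \eqref{Qsl2} and \eqref{frob}, it remains to prove $a^2=0$ when $n-1$ is a power of $2$; note that $ab=0$, since $\ell(n)$ is then odd. Consider a first-order deformation with $\kappa=0$. Then $\xi\eta=1$, so the maps $[x_{n-1}:x_n]$ and $[x_{-n}:x_{-n+1}]$ glue to a lift of $E\to\PP^1$. Hence the image of the cocycle in $H^1(X,T_X\otimes\Lb(-\lambda)\otimes M)$ vanishes. As the corresponding $H^0$ is zero, this means $a=0$. It follows that $\kappa\in a+\Z b$ in $Q$. Multiplying $\kappa^2=0$ by $\ell(n)$ gives $a^2=0$. This proves (Z5), with $\eps=a$.

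\subsubsection{Case (Z6)}

Use cubic monomials in $X_1,X_2,X_3$, and put $\xi_{ij}=[X_i^2X_j]/[X_i^3]$. By (i), the four lifts along each edge of the weight triangle form a geometric progression. So $\xi_{ji}=\xi_{ij}^{-1}$ and $[X_j^3]=[X_i^3]\xi_{ij}^3$. By (ii), $z_i=[X_i^3]\xi_{ij}\xi_{il}$ is monic, where $\{i,j,l\}=\{1,2,3\}$.

With $w=\xi_{12}\xi_{23}\xi_{31}$ we find $z_2=wz_1$ and $z_3=wz_2$. Hence $z_1z_3=z_2^2$, and $\eps=z_3-z_2$ has square zero. If $\eps=0$, then $w=1$, and all lifts are the expected monomials in $[X_1^3],\xi_{12},\xi_{13}$. So $\eps$ generates $Q=\Z/3$, which proves (Z6).

\subsubsection{Cases (Z4) and (Z7)}

First take $X=\PP^1\times\PP^1$ and $\lambda=q\alpha+\alpha'$. Let $x_{i,j}$ be the lift of weight $i\alpha+j\alpha'$. For signs $e,f$, the element $z_{ef}=x_{eq,0}\,x_{0,f}/x_{eq,f}$ is monic by (ii). By (i) we have $x_{eq,0}^2=x_{eq,1}x_{eq,-1}$, and therefore
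\begin{equation}\label{rect}
z_{++}z_{+-}=x_{0,1}x_{0,-1}=z_{-+}z_{--}.
\end{equation}

In case (Z4) we have $q=1$, and by symmetry also $z_{++}z_{-+}=z_{+-}z_{--}$. Write $z_{++}=z$, $z_{--}=z+\eps$, $z_{+-}=z+t$ and $z_{-+}=z+t'$. The two relations say that $t=t'+\eps$, $t'=t+\eps$ and $\eps t=\eps t'=0$. So $2\eps=\eps t=\eps^2=0$. If $t=\eps=0$, all lifts are the expected monomials in $z,x_{1,0},x_{0,1}$. Thus $D$ is a quotient of the ring in (Z4). It equals that ring, because $Q=\Z\oplus\Z/2$ and $D\otimes\Q=\Q[t]$.

In case (Z7), $D$ is generated by an element $\eps$ of order $2$. Suppose that $\eps^2\ne0$. We obtain a homogeneous deformation over $\F_2[\eps]/(\eps^3)$ with cocycle $y^qe_\beta$, where $q=2^{j-1}$.

Let $X_0,X_1$ be the coordinates on $\PP^1$, and use the coordinates $x_i$ of \S2.1 on the quadric. The cocycle $y^q$ corresponds to the \v Cech cocycle $(X_0X_1)^{-q}$, and $e_\beta$ to $\partial/\partial x_0$. So, modulo $\eps^2$, the deformation of $E$ is obtained by gluing the parts $X_0\ne0$ and $X_1\ne0$ along
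$$x_0\longmapsto x_0+\eps(X_0X_1)^{-q}.$$

Take the fixed locus of the subgroup of the maximal torus of $G'$ that fixes $x_1$. This replaces the quadric by the conic $x_0^2+x_1x_{-1}=0$. Fixed loci of diagonalizable groups on smooth schemes are smooth, and $H^1(\PP^1\times\PP^1,\mathcal O(2qd,2d))=0$ for all $d$. So the functions on this locus form a $T$-equivariant deformation of the cone of bidegree $(2q,2)$, and \eqref{rect} applies to it.

The gluing shows that $z_{+\pm}=z$ and $z_{-\pm}=z+\eps$ modulo $\eps^2$, for a suitable $z$. By homogeneity these equalities are exact. Then \eqref{rect} gives $\eps^2=0$, a contradiction. This proves (Z7).\qed

\section{Multicones over flag varieties}

Now $G$ is any split reductive group, $\Gamma$ is any saturated monoid, and $k=\Z[1/2]$. We define three subsets of $\Xi$.
\begin{itemize}
\item $\Sigma_0$ consists of the weights in \eqref{table}, the weights $2\alpha$ with $\alpha\in S$ and $\alpha^\vee(\Xi)\subset2\Z$, and the sums $\alpha+\alpha'$ of orthogonal simple roots with $\alpha^\vee=\alpha'^\vee$ on $\Xi$.
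\item $\Sigma_1$ consists of the weights $\phi=q\alpha$, where $\alpha\in S$, $q>1$ is a power of an odd prime $p_\phi$, and $\alpha^\vee(\Xi)=2q\Z$.
\item $\Sigma_2$ consists of the weights $\tau=2\alpha+\gamma$, where $\{\alpha,\gamma\}\subset S$ has type $A_2$, $\gamma\in S^p$ and $\alpha^\vee(\Xi)=3\Z$.
\end{itemize}

\begin{teo}\label{multi}
Over $\Z[1/2]$, the moduli space $\M_\Gamma$ is the spectrum of
$$D'=\Z[\tfrac12]\big[\,t_\sigma,\ s_\phi,\ \eps_\tau:\ \sigma\in\Sigma_0,\ \phi\in\Sigma_1,\ \tau\in\Sigma_2\,\big]\Big/\big(p_\phi s_\phi,\ 3\eps_\tau,\ \eps_\tau^2\big),$$
where each variable has its index as degree.
\end{teo}

\begin{rems}
(1) In every characteristic $p\ge5$ the moduli scheme is an affine space. Its dimension exceeds the one in characteristic zero by the number of $\phi\in\Sigma_1$ with $p_\phi=p$.

(2) The scheme $\M_\Gamma$ is flat over $\Z[1/2]$ exactly when $\Sigma_1$ and $\Sigma_2$ are empty. For example, let $G$ be simply connected and let $\Gamma$ consist of all dominant weights. Then $\M_\Gamma$ is an affine space with one coordinate for each pair of adjacent nodes of the Dynkin diagram.
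\end{rems}

We use the following theorem of \cite[\S7]{AC1}, proved in \cite{BC} for free monoids: \emph{in characteristic zero, $\M_\Gamma$ is an affine space, and the degrees of its coordinates are linearly independent.} We first find a surjection $D'\to D$, and then construct a family over $D'$.

\subsection{Generators}

If $ae_\sigma$ is fixed by $U$, then \eqref{fe} evaluated at $\sigma$ gives $2a=0$. So Proposition \ref{rep} applies.

\begin{prop}\label{gen}
The module $Q_\sigma$ is free of rank one for $\sigma\in\Sigma_0$. It is a quotient of $\Z/p_\sigma$ for $\sigma\in\Sigma_1$, a quotient of $\Z/3$ for $\sigma\in\Sigma_2$, and zero otherwise.
\end{prop}

\begin{proof}
Let $\sigma=n\alpha$, and write $\alpha^\vee(\Xi)=N\Z$, so that $N$ divides $2n$. The monoid $\Gamma$ maps onto the finite group $N\Z/2n\Z$. Subtracting $\sigma$ from an element of $\Gamma$ keeps it in $\Gamma$ as long as $\alpha^\vee$ stays nonnegative. So some $\mu_1\in\Gamma$ has $\pa{\mu_1}\alpha=N$. Moreover $\Gamma\cap\alpha^\perp$ spans $\Xi\cap\alpha^\perp$, since it contains the weight $\mu$ from the proof of Lemma \ref{support}. By \eqref{small}, $b$ vanishes on $\Xi\cap\alpha^\perp$.
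\begin{itemize}
\item If $n=1$, then $2b=b(\alpha)\alpha^\vee$, so $c$ is a coboundary.
\item If $n=2$, then $c$ is determined by $a$. If $N=1$, then $a=0$ by \eqref{small} for $\mu_1$.
\item If $n\ge3$, then $2na=(n-1)a=0$, so $a=0$. If $N\le n$, then $b(\mu_1)=0$ and $b=0$. If $N=2n$, then $b=m\,\alpha^\vee/2n$ with $\ell(n)m=0$.
\end{itemize}

For the other weights, apply Proposition \ref{tangent}. Cases (b) and (e) give zero, and case (c) gives $\Sigma_2$. In case (d), evaluation at $\sigma$ gives $a=a'$. If $\alpha^\vee\ne\alpha'^\vee$ on $\Xi$, we can choose $\nu$ so that $S_\nu$ has one element, and Lemma \ref{support} gives $a=0$.

It remains to check that $T^1_\sigma(\Q)\ne0$ for $\sigma\in\Sigma_0$. For $2\alpha$ and $\alpha+\alpha'$, the formulas above give $H_\sigma(\Q)\neq0$. For \eqref{table}, we compute $H_\sigma(\Q)$ from Serre's presentation of the Lie algebra of $U$. If $\sigma$ is not a root, every Serre relation that involves its position lands in a weight absent from $\E$. If $\sigma$ is a root, it has two positions. The relations that involve both again land in absent weights, and the others hold because they hold for coboundaries. So $H_\sigma(\Q)\ne0$ in all cases.

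By Bott's theorem, an obstruction in Proposition \ref{coc}(b) requires $\sigma=(\pa\mu\alpha+1)\alpha$ for some $\mu\in\Gamma$ and $\alpha\in S$. This does not happen for $\sigma\in\Sigma_0$.
\end{proof}

Let $J$ be the union of the supports of the weights in $\Sigma_1\cup\Sigma_2$. Let $\Xi_0$ be the sublattice of $\Xi$ orthogonal to $J$.

\begin{lem}\label{orth}
The supports of the weights in $\Sigma_1\cup\Sigma_2$ are distinct, and they are the connected components of $J$. We have
$$\Xi=\Xi_0\oplus\bigoplus_{\phi\in\Sigma_1\cup\Sigma_2}\Z\phi,\qquad\Sigma_0\subset\Xi_0 .$$
No root of $J\cap S^p$ lies in the support of a weight of $\Sigma_0$.
\end{lem}

\begin{proof}
Suppose that $q\alpha,q'\alpha'\in\Sigma_1$ have adjacent supports. Then $q'|\pa{\alpha'}\alpha|\ge2q$ and $q|\langle\alpha,\alpha'^\vee\rangle|\ge2q'$. The product of the two Cartan integers would be at least $4$, which is impossible. A weight $2\alpha+\gamma\in\Sigma_2$ takes the value $3$ on $\alpha^\vee$, the value $0$ on $\gamma^\vee$, and $-1$, $-2$ or $-4$ on the adjacent simple coroots. With the divisibility conditions, this proves the first assertion. The direct sum follows, because $\pa\phi\alpha$ generates $\alpha^\vee(\Xi)$ for the root $\alpha$ attached to $\phi$.

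Let $\sigma\in\Sigma_0$ and $\alpha\in J\setminus S^p$. Then $\pa\sigma\alpha$ is divisible by $3$ or by $2q\ge6$. If $\alpha\in\supp\sigma$, it lies in $\{-1,0,1,2,4\}$, and so is zero. Otherwise it is at least $-6$, since $\sigma$ is a sum of two roots, and we must exclude two values.
\begin{itemize}
\item The value $-6$ forces $\sigma=2\delta$ with $\{\alpha,\delta\}$ of type $G_2$, and $3\alpha\in\Xi$. But $\pa{3\alpha}\delta$ is odd, contrary to $2\delta\in\Sigma_0$.
\item The value $-3$ requires $\alpha$ to come from $\Sigma_2$. Then either $\sigma=\delta+\delta'$ with both roots adjacent to $\alpha$, one of them by a double bond, or $\sigma$ is the weight $2\omega_3$ of $B_3\subset F_4$. In both cases $\alpha$ has no neighbour in $S^p$, a contradiction.
\end{itemize}

Finally, let $2\alpha+\gamma\in\Sigma_2$ with $\gamma\in\supp\sigma$. Since $\alpha\perp\sigma$, also $\alpha\in\supp\sigma$. By \eqref{table}, $\alpha$ is $\alpha_n$ in type $B_n$ or $\alpha_1$ in type $C_n$. Its neighbour in the support is then joined to it by a double bond or lies outside $S^p$, so it cannot be $\gamma$.
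\end{proof}

It follows that $\Sigma_0\cup\Sigma_1\cup\Sigma_2$ is linearly independent. So $D_\sigma=Q_\sigma$ for $\sigma$ in this set. We choose generators $t_\sigma,s_\phi,\eps_\tau$ of these modules; they satisfy $p_\phi s_\phi=3\eps_\tau=0$. By the theorem in characteristic zero,
\begin{equation}\label{free}
D/(s_\phi,\eps_\tau)=k[t_\sigma:\sigma\in\Sigma_0].
\end{equation}

Suppose that $\eps_\tau^2\ne0$. Killing the other generators gives a homogeneous deformation over $\F_3[\eps]/(\eps^3)$ with nonzero cocycle. Restrict it to $E$, and divide by the group $\Spec k[\Xi/\Z\tau]$. Then take the component of the base point in the fixed locus of the connected centre of the Levi subgroup of $\supp\tau$. The result is an equivariant deformation of the punctured cone of $(A_2,3\omega_1)$, again with nonzero cocycle. All functions lift, because line bundles on $\PP^2$ have no $H^1$. This contradicts (Z6). We have therefore obtained a graded surjection $D'\to D$.

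\subsection{Construction of a family over $D'$}

Let $P_J\supset B$ be the parabolic subgroup of $J$, and $L$ its Levi subgroup.

\begin{lem}\label{ind}
Let $\Gamma_L$ be the monoid of $L$-dominant weights in $\Xi$. Let $A'$ be a homogeneous deformation of the $L$-algebra $A_{\Gamma_L}$ over a ring $R$ graded by $\N J$. Then $\Ind_{P_J}^GA'$ is a homogeneous deformation of $A_\Gamma$.
\end{lem}

\begin{proof}
The part of $A'$ of degree $\mu$ has a finite filtration with quotients $R_\chi\otimes\nabla_L(\mu-\chi)$. Subtracting elements of $\N J$ does not decrease the simple coroots outside $J$. So the terms with $\mu-\chi$ dominant for $G$ form a submodule. On these terms induction is exact by Kempf's theorem, and gives $R_\chi\otimes\nabla(\mu-\chi)$. On the other terms it gives zero.
\end{proof}

The lemma holds for any set of simple roots in place of $J$. Let $K$ be the adjoint group of $L$. By Lemma \ref{orth}, it has one simple factor for each weight of $\Sigma_1\cup\Sigma_2$. Let $Y$ be the tensor product of the corresponding families (Z5) and (Z6), with $2$ inverted. It is a $K$-algebra over $k[s_\phi,\eps_\tau]/(p_\phi s_\phi,3\eps_\tau,\eps_\tau^2)$, with weight monoid $\Gamma_Y=\bigoplus\N\phi\oplus\bigoplus\N\tau$. We shall combine $Y$ with a family for $G\times K$ that carries the parameters $t_\sigma$.

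\emph{An auxiliary monoid.} Let $\chi\mapsto\chi^*$ be the duality on the weights of $K$. Consider the lattice of weights of $G\times K$
$$\widetilde\Xi=\Xi_0\oplus\{(\chi,\chi^*):\chi\in\Z J\},$$
and let $\widetilde\Gamma$ be its monoid of dominant weights. This monoid spans $\widetilde\Xi$: a large multiple of a regular $\nu\in\Gamma$, plus the sum of the roots in $J\cap S^p$, gives a regular element.

The set $\Sigma_0$ is contained in the corresponding set for $\widetilde\Gamma$. Indeed, by Lemma \ref{orth}, passing to $\widetilde\Xi$ removes from $S^p$ only the roots of $J\cap S^p$, and these avoid the supports of $\Sigma_0$. If $2\delta$ or $\delta+\delta'$ lies in $\Sigma_0$, then $\delta$ and $\delta'$ are orthogonal to $J$, so the conditions on their coroots persist.

The $L\times K$-algebra $k[K]$ has a filtration by the dominance order, with quotients $\nabla_K(\chi)\otimes\nabla_K(\chi^*)$ \cite[II.4.20]{Jz}. Its Rees algebra is a homogeneous deformation over $k[u_\delta:\delta\in J]$, where $u_\delta$ has degree $(\delta,\delta^*)$. Tensor it with $k[\Xi_0]$ and apply Lemma \ref{ind} to $G\times K$. We obtain a homogeneous deformation of $A_{\widetilde\Gamma}$ over $k[u]$.

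The classifying map of this deformation kills the torsion generators and, by degrees, the coordinates $t_\sigma$ with $\sigma\in\Sigma_0$. By \eqref{free} for $\widetilde\Gamma$, we may let those coordinates vary freely. This extends the deformation to a homogeneous deformation $\widetilde A$ over $k[t,u]$.

\emph{The family.} Put
$$A=(\widetilde A\otimes_kY)^K ,$$
an algebra over $D'[u]$. Filter $\widetilde A$ by the height of the weights of $G$; its graded algebra is $k[t,u]\otimes A_{\widetilde\Gamma}$. Since $Y$ has a good filtration, $H^1(K,\nabla_K(\chi^*)\otimes Y)=0$. Moreover, $(\nabla_K(\chi^*)\otimes Y)^K$ is the module of highest weight vectors of weight $\chi$ in $Y$, compatibly with products \cite[II.2.13, II.4.13, II.B]{Jz}. These vectors form the monoid algebra of $\Gamma_Y$.

The dominant weights $\mu_0+\chi$ with $\mu_0\in\Xi_0$ and $\chi\in\Gamma_Y$ are exactly the elements of $\Gamma$. Hence $\gr A=D'[u]\otimes A_\Gamma$, and $A$ is a deformation.

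The gradings of $\widetilde A$ and of $Y$ both pass to $A$. By linear independence of the degrees, the classifying map $D\to D'[u]$ has the form
$$t_\sigma\mapsto c_\sigma t_\sigma,\qquad s_\phi\mapsto c_\phi u^\phi s_\phi,\qquad\eps_\tau\mapsto c_\tau u^\tau\eps_\tau,$$
with $c_\sigma\in k$, $c_\phi\in\F_{p_\phi}$ and $c_\tau\in\F_3$. We show that these constants are units. By the proof of Proposition \ref{coc}, a $B$-equivariant morphism that respects base points carries cocycles to cocycles.

Set $t=0$ and $u=1$. Evaluation at the identity gives a $P_J$-equivariant homomorphism
$$A\longrightarrow k[\Xi_0]\otimes(k[K]\otimes Y)^K=k[\Xi_0]\otimes Y .$$
So the cocycles of $A$ in the directions $s_\phi$ and $\eps_\tau$ are those of $Y$. They are nonzero, and there are no coboundaries in these degrees. Hence $c_\phi\neq0$ and $c_\tau\ne0$.

Now set $u=s=\eps=0$. Evaluate $Y$ at the translate of its base point by the longest element of the Weyl group of $K$. This gives a $G$-equivariant homomorphism $A\to\widetilde A$. At $t=0$ it respects base points, up to the action of $\Spec k[\Xi]$, and induces the natural projection of the flag varieties of $G$. Its differential thus identifies the root spaces supported in $\supp\sigma$. By \S1.4, the class in degree $\sigma$ is detected by its coefficients in these root spaces. So $c_\sigma$ is nonzero modulo every odd prime, and is a unit of $k$.

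Setting $u=1$, we get a surjection $D\to D'$. Its composite with $D'\to D$ is a surjective endomorphism of the noetherian ring $D'$, hence an isomorphism. Therefore $D=D'$, which proves Theorem \ref{multi}.\qed

\end{document}
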